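\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bM{\mathbb{M}}
\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cG{\mathcal{G}}
\newcommand\cQ{\mathcal{Q}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Weighted estimates from the Aleksandrov estimate]
{Weighted Sobolev estimates for fully nonlinear equations from the
Aleksandrov estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the whole-space weighted estimates of Dong and
Krylov for fully nonlinear elliptic and parabolic operators that are
close in the mean to convex ones. The only result on partial
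differential equations that we quote is the Aleksandrov estimate. The
mixed-norm estimates follow as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper offers an elementary proof of the main theorem of Dong and
Krylov \cite[Theorem 3.10]{DK}. That theorem bounds the Hessian of a
function $u$ in $L_p$ with a Muckenhoupt weight in terms of $u$ and
$F(D^2u,x)$. The operator $F$ only has to be close to a convex elliptic
operator, in the mean on each small ball and for large values of the
Hessian.

The $W^2_p$ theory of fully nonlinear equations goes back to Caffarelli
\cite{Ca,CC}, who compared a solution with solutions of a frozen equation
and measured the sets where it can be touched by paraboloids. Extensions
of this method include \cite{LZ,PT} and, for weighted spaces,
\cite{BLP,Le}. Krylov \cite{Kr10,Kr13} developed a second method, built
on mean oscillations of $D^2u$ and the Fefferman--Stein theorem, and this
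is the one used in \cite{DK}. Both methods solve an auxiliary nonlinear
Dirichlet problem, and both control the error by a $W^2_\varepsilon$
estimate of the type found by Lin \cite{Lin}. The second one also needs
the Evans--Krylov theorem.

We write $\bS$ for the space of symmetric $d\times d$ matrices, with
$A:B=\tr AB$ and $|A|^2=A:A$. A number $\delta\in(0,1)$ is fixed, and
$\bS_\delta=\{a\in\bS:\delta I\le a\le\delta^{-1}I\}$. As usual, $B_r(x)$
is the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. Also
\[
F[u]=F(D^2u,x),\qquad \av{h}{E}=\frac1{|E|}\int_E h\,dx,\qquad
w(E)=\int_E w\,dx .
\]
The letter $N$ stands for constants that may change from line to line.

Theorem \ref{thm:main} below contains \cite[Theorem 3.10]{DK}, with the
same range of exponents and weights and the same dependence of the
constants. Theorem \ref{thm:par} is its parabolic version, and Theorems
\ref{thm:mixed} and \ref{thm:parmixed} give the whole-space mixed-norm
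estimates. We do not treat the boundary estimates of \cite{DK}. Results
of \cite{DK} are numbered as in the arXiv version.

The proof rests on one observation. If $G$ is convex and elliptic, $u_k$
converges weakly in $W^2_q$ with $q>d$, and $G(D^2u_k)\to0$, then
$D^2u_k$ converges \emph{strongly}. Indeed, the tangent plane of $G$ at
the limiting Hessian gives a one-sided linear inequality for the error,
and a weakly null sequence whose positive parts tend to zero tends to
zero in $L_1$. The limit has a locally bounded Hessian by the Aleksandrov
estimate. Hence an almost solution has a bounded Hessian outside a set of
small measure, and one stopping-time argument finishes the proof. We need
no solvability theorem, Harnack inequality, Evans--Krylov theorem,
$W^2_\varepsilon$ estimate, sharp function, or singular integral. The
price of arguing by compactness is that the constants are not explicit.

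The individual devices are classical. The use of second differences and
of a local maximum principle in Lemma \ref{lem:bound} comes from
\cite[Section 6.2]{CC} and \cite{Tr}. The first step of Lemma
\ref{lem:strong} is the usual stability argument; cf.\ \cite{Ev}. Its
last step is the weak continuity of minors from compensated compactness
\cite{Mu}, which \v{S}ver\'ak \cite{Sv} used to prove compactness for
elliptic differential inclusions in the plane. The level set argument
follows the scheme of \cite{Ca,CP}, used with weights in \cite{BLP}, and
the passage to mixed norms is the iteration of Rubio de Francia
\cite{RdF}. Our contribution is to combine these devices so that Lemma
\ref{lem:strong} replaces both the Dirichlet problem and the
$W^2_\varepsilon$ estimate.

Section \ref{sec:convex} contains the two lemmas on convex operators. The
proof of the main theorem is completed in Section \ref{sec:ell}, and
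Section \ref{sec:par} deals with parabolic equations.

\section{Convex operators and weak limits}\label{sec:convex}

Let $\cG$ be the set of convex functions $G$ on $\bS$ such that $G(0)=0$
and
\[
G(B)-G(A)\le\max_{a\in\bS_\delta}a:(B-A),\qquad A,B\in\bS .
\]
Mollification shows that $\cG$ contains every convex $G$ with $G(0)=0$
whose gradient lies in $\bS_\delta$ wherever it exists. The functions in
$\cG$ are uniformly Lipschitz, and $\cG$ is compact under locally uniform
convergence. Since $\bS_\delta$ is convex and compact, all subgradients
of $G\in\cG$ belong to $\bS_\delta$. Taking the one of least norm, we get
a Borel function $\mathsf a:\bS\to\bS_\delta$ such that
\begin{equation}\label{eq:tan}
G(B)\ge G(A)+\mathsf a(A):(B-A),\qquad A,B\in\bS .
\end{equation}

Fix $q\in(d,\infty)$. Recall that $W^2_q(B_r)$ is compactly embedded in
$C^1(\bar B_r)$, and that $\|D^2u\|_{L_q}+\|u\|_{L_1}$ is an equivalent
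norm on it. By the Sobolev--Poincar\'e inequality, for each
$u\in W^2_q(B_r)$ there is an affine function $\ell$ with
\begin{equation}\label{eq:poin}
\sup_{B_r}|u-\ell|\le N(d,q)\,r^2\av{|D^2u|^q}{B_r}^{1/q}.
\end{equation}
The Aleksandrov estimate \cite[Theorem 9.1]{GT} reads as follows. If $a$
is measurable and $\bS_\delta$-valued, $Z\in W^2_q(B_r)$, and
$a:D^2Z\ge-|h|$ a.e., then
\begin{equation}\label{eq:abp}
\sup_{B_r}Z\le\max_{\partial B_r}Z+N(d,\delta)\,r\|h\|_{L_d(B_r)} .
\end{equation}

\begin{lemma}\label{lem:bound}
Let $G\in\cG$, $v\in W^2_q(B_1)$, and $G(D^2v)=0$ a.e. Then
$|D^2v|\le N_0\av{|D^2v|}{B_1}$ a.e.\ in $B_{1/2}$, where
$N_0=N_0(d,\delta)$.
\end{lemma}

\begin{proof}
For a unit vector $e$ and $s\in(0,1/4)$, define in $B_{3/4}$
\[
S(x)=\frac{2v(x)-v(x+se)-v(x-se)}{s^2}
=-\int_{-1}^1(1-|\sigma|)D_{ee}v(x+\sigma se)\,d\sigma .
\]
Then $\|S\|_{L_1(B_{3/4})}\le\|D^2v\|_{L_1(B_1)}$. Put
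$a=\mathsf a(D^2v)$ and $L=a:D^2$. Using \eqref{eq:tan} with $A=D^2v(x)$
and $B=D^2v(x\pm se)$, we see that $LS\ge0$.

Let $\zeta=9/16-|x|^2$, $\psi=\zeta^{2d}$, and $Z=\psi^2S_+^2$. Then
$Z\in W^2_q(B_{3/4})$ and $Z=0$ on $\partial B_{3/4}$. We have $LZ=0$
a.e.\ on $\{S\le0\}$, while on $\{S>0\}$
\begin{align*}
LZ&=2\psi^2SLS+2\psi^2\,aDS\cdot DS+8\psi S\,aD\psi\cdot DS+S^2L(\psi^2)\\
&\ge S^2\big(L(\psi^2)-8\,aD\psi\cdot D\psi\big)
\ge-N\zeta^{4d-2}S^2=-NZ^{1-1/(2d)}S^{1/d}.
\end{align*}
By \eqref{eq:abp}, $\sup Z\le N(\sup Z)^{1-1/(2d)}\|S\|_{L_1}^{1/d}$.
Consequently $S\le m:=N\av{|D^2v|}{B_1}$ in $B_{1/2}$. Letting
$s\downarrow0$, we get $D^2v+mI\ge0$ a.e.\ in $B_{1/2}$. Finally,
\eqref{eq:tan} with $A=0$ gives $\mathsf a(0):D^2v\le0$, so that
\[
\delta|D^2v+mI|\le\mathsf a(0):(D^2v+mI)\le md/\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strong}
Let $G\in\cG$. Suppose that $u_k\to v$ weakly in $W^2_q(B_1)$ and
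$h_k:=G(D^2u_k)\to0$ in $L_d(B_1)$. Then $D^2u_k\to D^2v$ in $L_1(B_1)$,
and $G(D^2v)=0$ a.e.
\end{lemma}

\begin{proof}
Note that $\phi_k:=u_k-v\to0$ in $C^1(\bar B_1)$.

\emph{Step 1.} We claim that $G(D^2v)\ge0$ a.e. Otherwise there is an
$L_q$-Lebesgue point $x_0$ of $D^2v$ such that $A_0=D^2v(x_0)$ satisfies
$G(A_0+2\varepsilon I)\le0$ for some $\varepsilon>0$. By \eqref{eq:poin},
for a small $r$ there is a quadratic polynomial $P_0$ with $D^2P_0=A_0$
and $|v-P_0|\le\varepsilon r^2/3$ in $B_r(x_0)$. For
$P=P_0+\varepsilon|x-x_0|^2$ we then have
\begin{equation}\label{eq:gap}
(v-P)(x_0)>\max_{\partial B_r(x_0)}(v-P).
\end{equation}
On the other hand, \eqref{eq:tan} gives
$\mathsf a(D^2u_k):D^2(u_k-P)\ge h_k-G(D^2P)\ge h_k$. Applying
\eqref{eq:abp} to $u_k-P$ and letting $k\to\infty$, we contradict
\eqref{eq:gap}.

\emph{Step 2.} Put $a=\mathsf a(D^2v)$ and $H_k=D^2\phi_k$. By
\eqref{eq:tan} and Step 1, $a:H_k\le h_k$. Therefore
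\[
\int_{B_1}|a:H_k|\,dx\le2\int_{B_1}|h_k|\,dx-\int_{B_1}a:H_k\,dx\to0,
\]
because $H_k\to0$ weakly and $a$ does not depend on $k$. If $d=1$, this
already means that $H_k\to0$ in $L_1$. If $d\ge2$, then $q>2$, and the
bound in $L_q$ shows that $a:H_k\to0$ in $L_2$.

\emph{Step 3.} Let $d\ge2$. For $\phi\in W^2_2$, in the sense of
distributions,
\begin{equation}\label{eq:minor}
D_{ij}\phi D_{lm}\phi-D_{im}\phi D_{lj}\phi
=D_j(D_i\phi D_{lm}\phi)-D_m(D_i\phi D_{lj}\phi).
\end{equation}
For $\phi=\phi_k$ the right-hand side tends to zero as a distribution,
and the left-hand side is bounded in $L_{q/2}$, where $q/2>1$. So it
tends to zero weakly in $L_{q/2}$. We test it against the bounded
function $a^{ij}a^{lm}$ and sum over the indices to obtain
\[
\int_{B_1}\big[(a:H_k)^2-\tr(aH_kaH_k)\big]\,dx\to0 .
\]
Since $\tr(aHaH)=|a^{1/2}Ha^{1/2}|^2\ge\delta^2|H|^2$, Step 2 implies
that $H_k\to0$ in $L_2$.

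In either case $G(D^2v)=\lim h_k=0$, as $G$ is Lipschitz.
\end{proof}

\section{Elliptic case}\label{sec:ell}

Let $F(A,x)$ be a function on $\bS\times\bR^d$, measurable in $x$. Fix
$K_F>0$, $R_0\in(0,1]$, and $\tau_0\ge0$.

\begin{assumption}[$\theta$]\label{as}
We have $F(0,x)=0$ and $|F(A,x)-F(B,x)|\le K_F|A-B|$. For every ball
$B_r(z)$ with $r\le R_0$ there is $G\in\cG$ such that
\begin{equation}\label{eq:osc}
\av{|F(A,\cdot)-G(A)|}{B_r(z)}\le\theta|A|\quad
\text{whenever }|A|>\tau_0 .
\end{equation}
\end{assumption}

Assumption 3.1 of \cite{DK} requires, in place of \eqref{eq:osc}, that
the average of $\sup_{\tau>\tau_0}\tau^{-1}|F(\tau A,\cdot)-G(\tau A)|$
be at most $\theta$ for $|A|=1$. It therefore implies ours. Neither
assumption asks $F$ itself to be elliptic.

Set $K=2^dN_0+1$, with $N_0$ from Lemma \ref{lem:bound}. It is essential
that $K$ is independent of the number $\eta$ in the next lemma.

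\begin{lemma}\label{lem:local}
For any $q>d$ and $\eta\in(0,1)$ there is
$\theta=\theta(d,\delta,K_F,q,\eta)\in(0,1)$ with the following property.
Let Assumption \ref{as} $(\theta)$ hold, $B=B_r(z)$, $r\le R_0$,
$u\in W^2_q(B)$, and $\lambda>\tau_0/\theta$. Suppose that

{\rm(a)} $\av{|D^2u|^q}{B}^{1/q}\le\lambda/\eta$ and
$\av{|F[u]|}{B}\le\theta\lambda$;

{\rm(b)} either $\av{|D^2u|}{B}\le2^d\lambda$ or
$\av{|u|}{B}\le\theta\lambda r^2$.

\noindent Then $|B_{r/2}(z)\cap\{|D^2u|>K\lambda\}|\le\eta|B|$.
\end{lemma}

\begin{proof}
Replace $u$, $F$, and $G$ with $\lambda^{-1}r^{-2}u(z+rx)$,
$\lambda^{-1}F(\lambda A,z+rx)$, and $\lambda^{-1}G(\lambda A)$. This
reduces the matter to $B=B_1$, $\lambda=1$, and $\tau_0<\theta$.

Suppose that for each $\theta=1/k$ there is a counterexample
$u_k,F_k,G_k$. Passing to a subsequence, we may assume that the same
alternative in (b) holds for all $k$. If it is the first one, we subtract
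from $u_k$ the affine function in \eqref{eq:poin}. In both cases $u_k$ is
now bounded in $W^2_q(B_1)$. Along a further subsequence, $u_k\to v$
weakly in this space and $G_k\to G\in\cG$ locally uniformly.

By \eqref{eq:osc}, $F_k(A,\cdot)\to G(A)$ in $L_1(B_1)$ for every $A$.
These functions are uniformly Lipschitz in $A$, so the use of a finite
net gives, for every $T>0$,
\[
\omega_{k,T}:=\sup_{|A|\le T}|F_k(A,\cdot)-G(A)|\to0\quad
\text{in }L_1(B_1).
\]
We have $|G(D^2u_k)|\le|F_k[u_k]|+\omega_{k,T}$ outside the set
$\{|D^2u_k|>T\}$, whose measure is at most $(\eta T)^{-q}|B_1|$. Thus
$G(D^2u_k)\to0$ in measure. This sequence is bounded in $L_q$, so it
tends to zero in $L_d$.

By Lemma \ref{lem:strong}, $D^2u_k\to D^2v$ in $L_1$ and $G(D^2v)=0$. The
first alternative in (b) yields $\av{|D^2v|}{B_1}\le2^d$, and the second
yields $v=0$. By Lemma \ref{lem:bound}, $|D^2v|\le K-1$ in $B_{1/2}$.
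Hence $|B_{1/2}\cap\{|D^2u_k|>K\}|\to0$, a contradiction.
\end{proof}

For $s>1$, a weight $w$ belongs to $A_s$ if
\[
[w]_s:=\sup_B\av{w}{B}\av{w^{-1/(s-1)}}{B}^{s-1}<\infty,
\]
where $B$ runs over all balls. Let $L_{p,w}=L_p(w\,dx)$,
$\bM h(x)=\sup_{B\ni x}\av{|h|}{B}$, and $\bM_qh=(\bM|h|^q)^{1/q}$. We
use two standard facts \cite[Sections 9.1 and 9.2]{Gr}. If $p>d$ and
$[w]_{p/d}\le K_0$, then there are $q\in(d,p)$, $\beta>0$, and $N$,
depending only on $d$, $p$, and $K_0$, such that
\begin{gather}
\|\bM h\|_{L_{p,w}}\le\|\bM_qh\|_{L_{p,w}}\le N\|h\|_{L_{p,w}},
\label{eq:max}\\
w(E)\le N(|E|/|Q|)^\beta w(Q)\quad
\text{for cubes $Q$ and measurable }E\subset Q.\label{eq:ainf}
\end{gather}
The first is Muckenhoupt's theorem combined with the fact that
$w\in A_{p/q}$ for some $q>d$. The second is the $A_\infty$ property.

\begin{theorem}\label{thm:main}
Let $p>d$, $K_0\ge1$, and $[w]_{p/d}\le K_0$. There are $\theta\in(0,1)$
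and $N$, depending only on $d$, $\delta$, $K_F$, $p$, and $K_0$, such
that under Assumption \ref{as} $(\theta)$ every
$u\in W^2_{1,\loc}(\bR^d)$ with $D^2u\in L_{p,w}$ satisfies
\begin{equation}\label{eq:main}
\int_{\bR^d}|D^2u|^pw\,dx\le N\int_{\bR^d}
\Big(|F[u]|^p+R_0^{-2p}|u|^p+\min(|D^2u|,\tau_0)^p\Big)w\,dx .
\end{equation}
In particular, if $u$ vanishes outside $B_R$, then
\[
\int_{\bR^d}|D^2u|^pw\,dx\le N\int_{\bR^d}
\big(|F[u]|^p+R_0^{-2p}|u|^p\big)w\,dx+N\tau_0^p\,w(B_R).
\]
\end{theorem}

\begin{proof}
Put $g=|D^2u|$ and $f=|F[u]|+R_0^{-2}|u|$, and take $q$ and $\beta$ from
\eqref{eq:max} and \eqref{eq:ainf}. By \eqref{eq:max}, $g\in L_{q,\loc}$,
so $u\in W^2_{q,\loc}$. Let $\eta\in(0,1)$, to be chosen below, and take
$\theta$ from Lemma \ref{lem:local}.

For $n\ge0$, let $\bC_n$ be the nested dyadic partitions of $\bR^d$ into
cubes of diameter $2^{-n}R_0$. For $Q\in\bC_n$, let $Q^*$ be the
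concentric ball of radius $2^{-n}R_0$. Up to a null set, $Q$ lies in the
concentric ball of half this radius. If $\hat Q$ is the parent of $Q$,
then $Q^*\subset\hat Q^*$ and $|\hat Q^*|=2^d|Q^*|$.

Fix $\lambda>\tau_0/\theta$. Let $\cQ$ be the family of maximal cubes
among those $Q\in\bigcup_{n\ge0}\bC_n$ for which $\av{g}{Q^*}>\lambda$.
These cubes are disjoint and lie in $\{\bM g>\lambda\}$. By the Lebesgue
differentiation theorem they cover almost all of $\{g>\lambda\}$, and
hence almost all of
\[
E=\{g>K\lambda,\ \bM_qg\le\lambda/\eta,\ \bM f\le\theta\lambda\}.
\]

If $Q\in\cQ$ meets $E$, then Lemma \ref{lem:local} applies in $B=Q^*$.
Indeed, (a) holds because $Q^*$ contains a point of $E$. For the same
reason, the second alternative in (b) holds if $Q\in\bC_0$. If
$Q\notin\bC_0$, then $\av{g}{Q^*}\le2^d\av{g}{\hat Q^*}\le2^d\lambda$ by
maximality. Thus $|E\cap Q|\le N\eta|Q|$, and \eqref{eq:ainf} gives
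$w(E\cap Q)\le N\eta^\beta w(Q)$. Summing over $\cQ$, we find that
\[
w\{g>K\lambda\}\le N\eta^\beta w\{\bM g>\lambda\}
+w\{\bM_qg>\lambda/\eta\}+w\{\bM f>\theta\lambda\}.
\]

We integrate this inequality against $p\lambda^{p-1}\,d\lambda$ over
$(\tau_0/\theta,\infty)$ and use \eqref{eq:max}. The integral of its
left-hand side over $(0,\tau_0/\theta)$ equals
$\int\min(g/K,\tau_0/\theta)^pw\,dx$. Therefore
\[
K^{-p}\int g^pw\,dx\le N_1(\eta^\beta+\eta^p)\int g^pw\,dx
+N\theta^{-p}\int\big(f^p+\min(g,\tau_0)^p\big)w\,dx,
\]
where $N_1=N_1(d,p,K_0)$. Choose $\eta$ so that
$N_1(\eta^\beta+\eta^p)\le K^{-p}/2$. The first term on the right is
finite and can be absorbed, which proves \eqref{eq:main}. The last
assertion follows because there $D^2u=0$ a.e.\ outside $B_R$.
\end{proof}

The proof of the main theorem is now complete, and we turn to its
consequences; cf.\ \cite[Theorems 3.14 and 3.15]{DK}. We call $F$
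\emph{elliptic} if $D_AF\in\bS_\delta$ wherever this gradient exists. One
can then take $K_F=\sqrt d/\delta$, and $F[u]=a:D^2u$ with a measurable
$\bS_\delta$-valued $a$. The norm in $L_{p_1,\dots,p_d}$ is obtained by
taking the $L_{p_i}$ norm in $x_i$ successively for $i=1,\dots,d$.

\begin{theorem}\label{thm:mixed}
Let $X$ be either $L_{p,w}$ with $p>d$ and $[w]_{p/d}\le K_0$, or
$L_{p_1,\dots,p_d}$ with all $p_i\in(d,\infty)$. There is
$\theta\in(0,1)$ such that, if $F$ is elliptic and satisfies Assumption
\ref{as} $(\theta)$ with $\tau_0=0$, then
\begin{equation}\label{eq:mixed}
\big\||D^2u|+|Du|+|u|\big\|_X\le N\|F[u]-u\|_X
\end{equation}
for all $u\in W^2_{1,\loc}$ for which the left-hand side is finite. Here
$\theta$ depends only on $d$, $\delta$, and $p,K_0$ or $p_1,\dots,p_d$,
and $N$ depends in addition on $R_0$.
\end{theorem}

\begin{proof}
Write $g=|D^2u|$ and $f=F[u]-u$. First let $X=L_{p,w}$, and put
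$U=\bM_qg+\bM u$. By \eqref{eq:main} and \eqref{eq:max},
$\|g\|_X+\|U\|_X\le N(\|f\|_X+\|u\|_X)$. By the embedding theorem, for
$\rho\ge1$,
\begin{equation}\label{eq:emb}
|Du(x)|\le NU(x),\qquad m(x):=\sup_{B_\rho(x)}|u|\le N\rho^2U(x).
\end{equation}
So it remains to show that $\|u\|_X\le N\|f\|_X$.

With $\mu^2=\delta/(2d)$, the function $\psi(y)=\cosh(\mu|y-x|)$
satisfies $a:D^2\psi\le\psi/2$. Hence
$Z=\pm u-m(x)\psi/\cosh(\mu\rho)$ is nonpositive on $\partial B_\rho(x)$
and $a:D^2Z-Z\ge-|f|$. In this situation \cite[Theorem 9.1]{GT} gives
$Z\le N\rho\|f\|_{L_d(B_\rho(x))}$, whence
\[
|u|\le N\rho^2e^{-\mu\rho}U+N\rho^2\bM_qf .
\]
Taking norms and then a large $\rho$, we obtain the required bound.

Now let $X=L_{p_1,\dots,p_d}$. Fix $p\in(d,\min p_i)$, and let $Y$ be the
mixed-norm space with exponents $p_i/(p_i-p)$. By duality \cite{BP},
$\|h\|_X^p$ is the supremum of $\int|h|^p\varphi\,dx$ over $\varphi\ge0$
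with $\|\varphi\|_Y=1$. The one-dimensional maximal operator in each
variable is bounded in $Y$ \cite{Ba}, and $\bM$ is dominated by a
multiple of their composition. So $\bM$ has a finite norm $\Lambda$ in
$Y$. For $\varphi$ as above, put
$w=\sum_{j\ge0}(2\Lambda)^{-j}\bM^j\varphi$. Then $\varphi\le w$,
$\|w\|_Y\le2$, and $\bM w\le2\Lambda w$. Consequently
$[w]_{p/d}\le2\Lambda$, and $\int|h|^pw\,dx\le2\|h\|_X^p$ for every $h$.
The first case, with $K_0=2\Lambda$, now yields
\[
\int(g+|Du|+|u|)^p\varphi\,dx\le N\int|f|^pw\,dx\le2N\|f\|_X^p .
\]
Taking the supremum over $\varphi$ gives \eqref{eq:mixed}.
\end{proof}

\section{Parabolic case}\label{sec:par}

Let $\bR^{d+1}_+=[0,\infty)\times\bR^d$,
$C_r(t,x)=[t,t+r^2)\times B_r(x)$, and $C_r=C_r(0,0)$. The parabolic
boundary $\partial'C_r$ consists of the lateral surface and the top
$t=r^2$. Now $F=F(A,t,x)$. In Assumption \ref{as} and in the definitions
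of $A_s$ and $\bM$, balls are replaced with the cylinders
$C_r(t,x)\subset\bR^{d+1}_+$. These are comparable to the balls of the
parabolic distance in $\bR^{d+1}_+$. Local spaces are understood up to
$t=0$. Throughout this section
\[
g=|\partial_tu|+|D^2u| .
\]

The facts quoted earlier have the following standard counterparts for
$q>d+1$. The space $W^{1,2}_q(C_r)$ has the equivalent norm
$\|g\|_{L_q}+\|u\|_{L_1}$ and is compactly embedded in $C(\bar C_r)$.
Inequality \eqref{eq:poin} holds in $C_r$ with $g$ in place of $|D^2u|$
and with $\ell$ an affine function of $x$ alone. The Gagliardo--Nirenberg
inequality in $x$ gives
\begin{equation}\label{eq:gn}
\|Du\|^2_{L_{2q}(C_r)}\le N(d,q,r)\|u\|_{L_\infty(C_r)}
\|u\|_{W^{1,2}_q(C_r)} .
\end{equation}
The parabolic Aleksandrov estimate (\cite{Kr76}, \cite[Theorem 7.1]{Li})
says that if $Z\in W^{1,2}_q(C_r)$ and $\partial_tZ+a:D^2Z-cZ\ge-|h|$
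with a constant $c\ge0$, and $Z\le0$ on $\partial'C_r$, then
\begin{equation}\label{eq:pabp}
Z\le N(d,\delta)\,r^{d/(d+1)}\|h\|_{L_{d+1}(C_r)}\quad\text{in }C_r .
\end{equation}
Finally, if $[w]_{p/(d+1)}\le K_0$, then \eqref{eq:max} holds with some
$q\in(d+1,p)$, and \eqref{eq:ainf} holds for parabolic cubes \cite{Cal}.

\begin{lemma}\label{lem:par}
Let $G\in\cG$ and $q>d+1$.

{\rm(i)} If $v\in W^{1,2}_q(C_1)$ and $\partial_tv+G(D^2v)=0$, then
$|\partial_tv|+|D^2v|\le N_0\av{|D^2v|}{C_1}$ a.e.\ in $C_{1/2}$, where
$N_0=N_0(d,\delta)$.

{\rm(ii)} If $u_k\to v$ weakly in $W^{1,2}_q(C_1)$ and
$h_k:=\partial_tu_k+G(D^2u_k)\to0$ in $L_{d+1}(C_1)$, then
$(\partial_tu_k,D^2u_k)\to(\partial_tv,D^2v)$ in $L_2(C_1)$, and
$\partial_tv+G(D^2v)=0$.
\end{lemma}

\begin{proof}
In both parts put $a=\mathsf a(D^2v)$ and $L=\partial_t+a:D^2$.

(i) In $C_{3/4}$, let $S$ be either the second difference from Lemma
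\ref{lem:bound} or $s^{-1}(v(t,x)-v(t+s,x))$, where $0<s<1/4$. By
\eqref{eq:tan}, $LS\ge0$. Since $|\partial_tv|\le N|D^2v|$, in both cases
$\|S\|_{L_1}\le N\|D^2v\|_{L_1}$. Take
\[
\zeta=(9/16-t)(9/16-|x|^2),\qquad Z=\zeta^{4(d+1)}S_+^2 .
\]
By \eqref{eq:gn}, $Z\in W^{1,2}_q(C_{3/4})$. The computation in Lemma
\ref{lem:bound} gives $LZ\ge-NZ^{1-1/(2d+2)}S_+^{1/(d+1)}$, and
\eqref{eq:pabp} implies that $S\le m:=N\av{|D^2v|}{C_1}$ in $C_{1/2}$.
Thus in $C_{1/2}$ we have $D^2v\ge-mI$ and
$\mathsf a(0):D^2v\le-\partial_tv\le m$. This bounds $D^2v$, and then the
equation bounds $\partial_tv$.

(ii) Suppose that $\partial_tv+G(D^2v)<0$ at an interior $L_q$-Lebesgue
point $(t_0,x_0)$ of $(\partial_tv,D^2v)$. Choose $\varepsilon>0$ so
small that $\partial_tv+\varepsilon+G(D^2v+2\varepsilon I)\le0$ at this
point. For a small $r$ there is a polynomial $P_0$ with
$\partial_tP_0=\partial_tv(t_0,x_0)$, $D^2P_0=D^2v(t_0,x_0)$, and
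$|v-P_0|\le\varepsilon r^2/3$ in $C_r(t_0,x_0)$. Put
$P=P_0+\varepsilon(t-t_0+|x-x_0|^2)$. Then $v-P$ is strictly larger at
$(t_0,x_0)$ than on $\partial'C_r(t_0,x_0)$, whereas
\[
\partial_t(u_k-P)+\mathsf a(D^2u_k):D^2(u_k-P)\ge h_k .
\]
For large $k$ this contradicts \eqref{eq:pabp}. So
$\partial_tv+G(D^2v)\ge0$ a.e.

It follows that $\phi_k=u_k-v$ satisfies $L\phi_k\le h_k$. As in Step 2
of Lemma \ref{lem:strong}, $L\phi_k\to0$ in $L_1$, and then in $L_2$
because $q>2$. By \eqref{eq:gn}, $D\phi_k\to0$ in $L_{2q}$. Along with
\eqref{eq:minor} we use the identity
\[
2\partial_t\phi D_{ij}\phi=D_i(\partial_t\phi D_j\phi)
+D_j(\partial_t\phi D_i\phi)-\partial_t(D_i\phi D_j\phi).
\]
For $\phi=\phi_k$, the left-hand sides of both identities tend to zero
weakly in $L_{q/2}$. Testing them against $a^{ij}a^{lm}$ and $a^{ij}$,
respectively, and writing $H_k=D^2\phi_k$, we get
\[
\int_{C_1}\big[(L\phi_k)^2-(\partial_t\phi_k)^2-\tr(aH_kaH_k)\big]
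\,dx\,dt\to0 .
\]
Hence $\partial_t\phi_k$ and $H_k$ tend to zero in $L_2$, and the
equation for $v$ follows.
\end{proof}

\begin{theorem}\label{thm:par}
Let $p>d+1$, $K_0\ge1$, and $[w]_{p/(d+1)}\le K_0$. There are
$\theta\in(0,1)$ and $N$, depending only on $d$, $\delta$, $K_F$, $p$,
and $K_0$, such that under Assumption \ref{as} $(\theta)$ every
$u\in W^{1,2}_{1,\loc}(\bR^{d+1}_+)$ with $D^2u\in L_{p,w}$ satisfies
\[
\int_{\bR^{d+1}_+}g^pw\,dx\,dt\le N\int_{\bR^{d+1}_+}
\Big(|\partial_tu+F[u]|^p+R_0^{-2p}|u|^p+\min(g,\tau_0)^p\Big)w\,dx\,dt .
\]
\end{theorem}

If $u$ vanishes outside $C_R$, the last term contributes at most
$N\tau_0^pw(C_R)$, and we recover \cite[Theorem 6.6]{DK}.

\begin{proof}
We may assume that the right-hand side is finite. Then $g\in L_{p,w}$,
since $|F[u]|\le K_F|D^2u|$.

In Lemma \ref{lem:local} replace balls, $|D^2u|$, $F[u]$, and $2^d$ with
cylinders, $g$, $\partial_tu+F[u]$, and $2^{d+2}$, and let $q>d+1$ and
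$K=2^{d+2}N_0+1$. Its proof goes through with parabolic scaling, with
$L_{d+1}$ in place of $L_d$, and with Lemma \ref{lem:par} in place of
Lemmas \ref{lem:bound} and \ref{lem:strong}.

For $n\ge0$ put $r=2^{-n}R_0$ and $l=r/(2\sqrt d)$. Let $\bC_n$ be the
nested dyadic partitions of $\bR^{d+1}_+$ into parabolic cubes
$Q=(t,x)+[0,l^2)\times[-l/2,l/2)^d$, and set $Q^*=C_r(t,x)$. Then
$Q\subset C_{r/2}(t,x)$, and the parent $\hat Q$ satisfies
$Q^*\subset\hat Q^*$ and $|\hat Q^*|=2^{d+2}|Q^*|$. The proof of Theorem
\ref{thm:main} now applies word for word, with
$f=|\partial_tu+F[u]|+R_0^{-2}|u|$.
\end{proof}

\begin{theorem}\label{thm:parmixed}
Theorem \ref{thm:mixed} holds on $\bR^{d+1}_+$ for
$u\in W^{1,2}_{1,\loc}$, with $\partial_tu+F[u]-u$ in place of $F[u]-u$.
Here $X$ is either $L_{p,w}$ with $p>d+1$ and $[w]_{p/(d+1)}\le K_0$, or
a mixed-norm space with all exponents in $(d+1,\infty)$ and with the
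variables $t,x_1,\dots,x_d$ taken in any order.
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite, so that $g\in X$. We
follow the proof of Theorem \ref{thm:mixed}, using Theorem \ref{thm:par}
and \eqref{eq:pabp}, with two changes.

First, by the parabolic form of \eqref{eq:poin} and interpolation, the
averages of $Du$ over $C_r(z)$ and $C_{r/2}(z)$ differ by at most
$Nr\bM_qg(z)$. We sum over $r=2^{-j}$, $j\ge0$, and note that
$\av{|Du|}{C_1(z)}\le NU(z)$. This gives the first inequality in
\eqref{eq:emb} almost everywhere.

Second, the barrier in $C_\rho(t,x)$ is
$\psi(s,y)=e^{(s-t)/2}\cosh(\mu|y-x|)$. It satisfies
$\partial_s\psi+a:D^2\psi\le\psi$, and $\psi\ge\cosh(\mu\rho)$ on
$\partial'C_\rho(t,x)$, as $\cosh(\mu\rho)\le e^{\rho^2/2}$.
\end{proof}

\end{document}
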